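# Geometry from a Single Tensor: Reconstructing Riemannian Manifolds at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical tensor model describes space by a real symmetric tensor $P_{abc}$, defined up to orthogonal transformations. Obster proposed to read this tensor as a truncated algebra of functions, recovered the topology and measure of the circle from it, and supplied the metric by inserting the Laplace spectrum separately. We prove that, for every closed connected $d$-dimensional Riemannian manifold, the tensor of the first $N$ eigenfunctions determines the metric as well. For large $N$, and with no eigenvalues or preferred basis given, it fixes the dimension and diffeomorphism type exactly, and the distances and volume measure up to an error $O(N^{-1/d})$. The reconstruction is stable under arbitrary small perturbations of the tensor. Berger spheres show that the rate is optimal in every odd dimension $d\geq3$.

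## 1 Introduction

A model of quantum gravity whose variables are not geometric needs a rule for turning a configuration into a space. In the canonical tensor model (CTM) [3], a configuration is a real symmetric tensor $P_{abc}$ on $\mathbb R^N$, and orthogonal transformations are gauge transformations. The rule should therefore use only the $O(N)$-orbit of the tensor, and it should tolerate fluctuations.

Following the data-analytic study [4], Obster [1] interpreted $P_{abc}$ as the structure constants of a truncated algebra of functions, with points given by homomorphisms. He recovered the topology and measure of the circle from a five-dimensional tensor, and treated the sphere and some perturbed circles numerically. For general tensors, his method of finding points rests on two conjectures about positive tensor rank decompositions. To encode the metric, he multiplies the tensor by factors that carry the Laplace eigenvalues. This was carried out for the circle in [2].

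In spectral geometry, the infinite tensor of eigenfunction triple products, together with the full spectrum, is known to determine a closed manifold. See Schildkraut and Speciel [7], who trace the statement to Connes [5], and also Schaefer [6]. Berry and Giannakis [9] express the metric through the same data. Greilhuber and Speciel [8] recently found non-isometric metrics on $S^7$ with a common eigenbasis and the same triple products, so the eigenvalues cannot simply be discarded. At a finite cutoff, Glaser and Stern [10] obtain Gromov–Hausdorff approximations from truncated spectral triples, whose data include the truncated Dirac operator.

We show that one finite tensor is enough, without any eigenvalue, because the truncation itself records the metric. The number of ways to split a frequency into two frequencies below the cutoff depends on its length. As a result, the matrix $P_{aij}P_{bij}$ is close to an explicit invertible function of the Laplacian. This matrix singles out a subspace of low frequencies, and the approximate homomorphisms on that subspace turn out to be the points of the manifold. To our knowledge, this is the first reconstruction theorem for general closed manifolds from the finite tensor alone.

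Section 2 states the results. Section 3 recovers the Laplacian, Section 4 the points, and Section 5 the distance and measure. Section 6 proves optimality. Sections 7 and 8 discuss consequences and open questions, and Appendix A contains the spectral estimates used along the way.

## 2 Tensors of Riemannian manifolds, and what they determine

In this section we fix the data and state the theorems. Let $(\mathcal M,g)$ be a closed connected smooth Riemannian manifold of dimension $d$, and put $A=\sqrt{-\Delta}$. Choose a real orthonormal eigenbasis with $Af_a=\lambda_af_a$ and $\lambda_1\le\lambda_2\le\cdots$. For $N\geq 2$, set
$$
\mathcal F=\operatorname{span}\{f_1,\dots,f_N\},\qquad \Lambda=\lambda_N,\qquad P_{abc}=\int_{\mathcal M}f_af_bf_c\,d\mathrm{vol}\quad(a,b,c\le N).
$$
Weyl's law gives $\Lambda\asymp N^{1/d}$. Repeated tensor indices are summed. For a symmetric tensor $Q$ we write
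$$
Q[p]_{ab}=Q_{abc}p_c,\qquad \|Q\|=\max_{\|p\|=1}\|Q[p]\|_{\rm HS},
$$
where HS denotes the Hilbert–Schmidt norm.

**Definition 2.1.** A symmetric tensor $Q$ on $\mathbb R^N$ is a *$\delta$-tensor* of $\mathcal M$ if $\|Q-P\|\le\delta\|P\|$ under some linear isometry $\mathbb R^N\cong\mathcal F$. We put $\eta=N^{-1/d}+\delta$.

The isometry is not part of the data, and $Q$ need not be unital.

A *class* $\mathcal C$ is a finite union of families, each consisting of one closed connected manifold with a $C^\infty$-compact set of metrics. A single Riemannian manifold is a class. Positive constants $C,c$, and those implicit in $O(\cdot)$, depend only on $\mathcal C$ and on fixed auxiliary choices.

From a tensor $Q$ and a tolerance $\epsilon$, we will construct an integer $d(Q)$, a matrix $A(Q)$, and a set $X\subset\mathbb R^N$ with a distance $\operatorname{dist}_X$ and a measure $\mu_X$. The construction is $O(N)$-covariant and does not depend on $\mathcal C$.

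**Theorem 2.2 (Reconstruction).** *For every class $\mathcal C$ there are $C_0,\epsilon_0,C>0$ with the following property. Let $Q$ be a $\delta$-tensor of $\mathcal M\in\mathcal C$, and let $C_0\eta\le\epsilon\le\epsilon_0$. Then:*

1. *$d(Q)=d$ and $\|A(Q)-\sqrt{-\Delta}\,|_{\mathcal F}\|\le C(1+\delta\Lambda)$.*
2. *There is a Borel surjection $\Phi\colon X\to\mathcal M$ such that*
$$|\operatorname{dist}_X(p,p')-\operatorname{dist}_g(\Phi p,\Phi p')|\le C\epsilon\qquad(p,p'\in X).$$
*In particular, $d_{\rm GH}(X,\mathcal M)\le C\epsilon$.*
3. *Every Lipschitz function $f$ on $\mathcal M$ satisfies*
$$\Big|\int_X f\circ\Phi\,d\mu_X-\int_{\mathcal M}f\,d\mathrm{vol}\Big|\le C\epsilon\,(\|f\|_\infty+\operatorname{Lip}f).$$

The choice $\epsilon=C_0\eta$ gives the error $O(N^{-1/d}+\delta)$. If $\delta=0$ and no class is known in advance, $\epsilon=N^{-1/d(Q)}\log\log N$ works for all large $N$.

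**Theorem 2.3 (Rigidity).** *For every class $\mathcal C$ there are $N_0,\delta_0,C>0$ with the following property. If $N\ge N_0$, $\delta\le\delta_0$, and one tensor is a $\delta$-tensor of both $(\mathcal M,g)$ and $(\mathcal M',g')$ in $\mathcal C$, then there is a diffeomorphism $\sigma\colon\mathcal M'\to\mathcal M$ with*
$$(1-C\eta)\,g'\le\sigma^*g\le(1+C\eta)\,g'.$$

**Theorem 2.4 (Optimality).** *For every odd $d\ge3$ there is a class of metrics on $S^d$ which, for every large $N$, contains two members that have the same tensor $P$ and Gromov–Hausdorff distance at least $cN^{-1/d}$.*

**Corollary 2.5.** *Two closed connected Riemannian manifolds whose tensors are $O(N)$-equivalent for infinitely many $N$ are isometric.*

*Proof.* Apply Theorem 2.3 to the class formed by the two manifolds. Their Gromov–Hausdorff distance is zero, so they are isometric by the Myers–Steenrod theorem. ∎

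In particular, the uniqueness theorem of [5, 6, 7] needs only the *order* of the eigenfunctions, and not their eigenvalues. The examples of [8] show that the order cannot be dropped too.

## 3 Recovering the Laplace–Beltrami operator

In this section we study the matrix
$$K(Q)_{ab}=Q_{aij}Q_{bij},\qquad \|K(Q)\|=\|Q\|^2.$$
Sasakura used this contraction to compare fluctuations of Gaussian tensors with metric fluctuations [11].

Let $\omega_d$ be the volume of the unit ball of $\mathbb R^d$, and put $c_d=(2\pi)^{-d}\omega_d$. Two unit balls whose centres are a distance $s$ apart overlap in the volume fraction
$$
\phi_d(s)=\frac{\int_{s/2}^1(1-t^2)^{(d-1)/2}\,dt}{\int_0^1(1-t^2)^{(d-1)/2}\,dt}\quad(0\le s\le2),\qquad \phi_d(s)=0\quad(s\ge2).
$$
This function maps $[0,2]$ bijectively onto $[0,1]$, and is smooth with negative derivative on $[0,2)$. The numbers $\phi_d(1)$ decrease strictly with $d$, since raising $d$ multiplies the weight by a strictly decreasing function of $t$.

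### 3.1 The square of the spectral projector

The next estimate is the analytic core of the argument. On tori, the operator in it is the spectral Fejér operator of [12]. It is a Riemannian counterpart of the Berezin transform, whose relation to the Laplacian in Kähler geometry is studied in [13]. Other bounds on squared spectral functions appear in [14].

**Proposition 3.1.** *Let $\Lambda\ge1$. Let $\Pi$ project onto the span of a set of the $f_a$ that includes all those with $\lambda_a<\Lambda$ and none with $\lambda_a>\Lambda$. The operator $\mathcal K$ with kernel $\Pi(x,y)^2$ satisfies*
$$
\|\mathcal K-c_d\Lambda^d\phi_d(A/\Lambda)\|_{L^2\to L^2}\le C\Lambda^{d-1}.
$$

*Proof.* Take $r_0$ from Lemma A.1, and a smooth radial function $\chi$ supported in $\{|z|<r_0\}$ and equal to $1$ near $0$. Put
$$k(z)=\chi(z)(2\pi)^{-d}\int_{|\xi|\le\Lambda}e^{iz\cdot\xi}\,d\xi,\qquad \rho=\hat k .$$
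We regard radial functions as functions of the radius. The bound $|J_{d/2}(t)|\le Ct^{-1/2}$ and the rapid decay of $\hat\chi$ give
$$
|k(r)|\le C\Lambda^{(d-1)/2}r^{-(d+1)/2},\qquad |\rho(s)-1_{[0,\Lambda]}(s)|\le C(1+|s-\Lambda|)^{-d-1}.\tag{3.1}
$$
Write $Z\odot Z'$ for the operator whose kernel is the product of the two kernels. Write $\simeq$ for equality up to an operator of norm $O(\Lambda^{d-1})$. With $r=\operatorname{dist}(x,y)$, we prove in turn the four relations
$$
\Pi\odot\Pi\ \simeq\ \rho(A)\odot\rho(A)\ \simeq\ k(r)^2\ \simeq\ \widehat{k^2}(A)\ \simeq\ c_d\Lambda^d\phi_d(A/\Lambda).
$$

*First relation.* The difference is $R\odot Z$, where $Z=\Pi+\rho(A)$ has norm $O(1)$ and $R=\Pi-\rho(A)=\sum_a t_a f_a\otimes f_a$. By (3.1) and the local Weyl law (A.1),
$$\sup_x\sum_a|t_a|f_a(x)^2\le C\Lambda^{d-1}.$$
The Cauchy–Schwarz inequality therefore gives
$$
|\langle u,(R\odot Z)v\rangle|=\Big|\sum_at_a\langle f_au,Z(f_av)\rangle\Big|\le\|Z\|\sum_a|t_a|\,\|f_au\|\,\|f_av\|\le C\Lambda^{d-1}\|u\|\|v\|.
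$$

*Second and third relations.* For $d=1$ these are equalities, by Lemma A.1. For $d\ge2$, that lemma and (3.1) give
$$|\rho(A)(x,y)-k(r)|\le C\Lambda^{(d-1)/2}r^{1-d/2}.$$
Hence
$$|\rho(A)(x,y)^2-k(r)^2|\le C\Lambda^{d-1}\big(r^{1/2-d}+r^{2-d}\big).$$
Applying the same lemma to $k^2$ gives
$$|\widehat{k^2}(A)(x,y)-k(r)^2|\le C\Lambda^{d-1}r^{1-d}.$$
These powers of $r$ are integrable on $\mathcal M$, so Schur's test proves both relations.

*Fourth relation.* On $\mathbb R^d$ we have $\widehat{k^2}=(2\pi)^{-d}\rho*\rho$. By (3.1), $\rho$ is bounded and lies within $L^1$-distance $C\Lambda^{d-1}$ of the indicator function of the ball of radius $\Lambda$. Thus $\widehat{k^2}(s)=c_d\Lambda^d\phi_d(s/\Lambda)+O(\Lambda^{d-1})$ uniformly in $s$, and the spectral theorem applies. ∎

### 3.2 Defining the dimension, the scale and the operator

**Definition 3.2.** Suppose that $K=K(Q)$ is invertible, and let $\kappa$ be the least eigenvalue of $K/\|K\|$. Let $d(Q)$ be the least positive integer $m$ minimising $|\phi_m(1)-\kappa|$. With $d=d(Q)$, put
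$$
\Lambda(Q)=\big(\|K\|/c_d\big)^{1/d},\qquad D=\phi_d^{-1}\big(K/\|K\|\big),\qquad A(Q)=\Lambda(Q)D .
$$

**Proposition 3.3.** *If $Q$ is a $\delta$-tensor of $\mathcal M$ and $\eta$ is small enough, then $K(Q)$ is invertible and*
$$
d(Q)=d,\qquad \Lambda(Q)=\Lambda(1+O(\eta)),\qquad \|D-\Lambda^{-1}A|_{\mathcal F}\|\le C\eta .
$$

*Proof.* Let $\Pi$ project onto $\mathcal F$. Then $K(P)_{ab}=\langle f_a,\mathcal Kf_b\rangle$, and $\|K(Q)-K(P)\|\le3\delta\|K(P)\|$. Proposition 3.1 gives
$$K(Q)=c_d\Lambda^d\big(\phi_d(A/\Lambda)|_{\mathcal F}+O(\eta)\big).$$
The extreme eigenvalues of $\phi_d(A/\Lambda)|_{\mathcal F}$ are $1$ and $\phi_d(1)>0$. This proves invertibility and the first two claims. For the third, apply (A.2) to a function in $C_c^\infty(\mathbb R)$ that equals $\phi_d^{-1}$ on $[\phi_d(1)/2,1]$. ∎

This proves part 1 of Theorem 2.2.

### 3.3 Example: The flat circle

On the unit circle, take the frequencies $|k|\le L$ with $L\geq1$, so that $N=2L+1$. The kernel $\Pi(x,y)^2$ is a multiple of the Fejér kernel, and $K(P)$ has eigenvalues $(N-|k|)/2\pi$. Since $\kappa>1/2=\phi_1(1)$, we find $d(P)=1$ and $\Lambda(P)=N/2$. As $\phi_1(s)=1-s/2$, the matrix $A(P)$ equals $\sqrt{-\Delta}\,|_{\mathcal F}$ exactly.

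For the five-dimensional tensor of [1], this reads
$$K(P)=\tfrac1{2\pi}\operatorname{diag}(5,4,4,3,3),\qquad A(P)=\operatorname{diag}(0,1,1,2,2).$$
That tensor thus already contains the eigenvalues that were inserted separately in [1, 2].

## 4 Points as approximate homomorphisms

In this section we show that approximate solutions of the homomorphism equation $p_ap_b=P_{abc}p_c$ of [1] lie close to evaluation maps.

Throughout Sections 4 and 5, $\eta$ is small, $h=1/\Lambda\le C\eta$, and **we replace $g$ by $\Lambda^2g$**. The cutoff is then $1$, and $P$ is multiplied by $\Lambda^{-d/2}$. By Proposition 3.3, the normalised tensor $\bar Q=\sqrt{c_d}\,Q/\|Q\|$ and the matrix $D$ satisfy
$$\|\bar Q-P\|+\|D-A|_{\mathcal F}\|\le C\eta,\qquad\|P\|\le C.\tag{4.1}$$
For $s<1$, let $\Pi_s=1_{[0,s]}(A)$, with range $\mathcal F_s\subset\mathcal F$. The rescaled manifolds have uniformly bounded geometry, and $\|\Delta^ju\|\le\|u\|$ on $\mathcal F$. Interior elliptic estimates give
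$$\|\nabla^ju\|_\infty\le C_j\|u\|\qquad(u\in\mathcal F,\ j\ge0).\tag{4.2}$$
Evaluation at $x$ is represented by $e_x=\sum_{a\le N}f_a(x)f_a$, so that $\langle e_x,u\rangle=u(x)$ for $u\in\mathcal F$.

Define the *defect* of $p\in\mathcal F$ by
$$E_s(p)=\|\Pi_s(p\otimes p-P[p])\Pi_s\|_{\rm HS},\qquad E=E_{1/3}.$$
Then
$$|\langle p,uv\rangle-\langle p,u\rangle\langle p,v\rangle|\le E(p)\|u\|\|v\|\qquad(u,v\in\mathcal F_{1/3}).\tag{4.3}$$
For $p=e_x$, the matrix entries in $E_{9/20}$ are the values at $x$ of the components of $f_af_b$ orthogonal to $\mathcal F$. There are $O(h^{-2d})$ entries, and each is $O(h^\infty)$ by Lemma A.2. Hence
$$E(e_x)\le E_{9/20}(e_x)\le Ch.\tag{4.4}$$

### 4.1 Stability of homomorphisms

We first show that the low frequencies of an approximate homomorphism control its higher frequencies.

**Lemma 4.1.** *For $p,p'\in\mathcal F$ of norm at most $R$,*
$$\|\Pi_{1/2}(p-p')\|\le C_R\big(\|\Pi_{1/8}(p-p')\|+E(p)+E(p')+h\big).$$

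*Proof.* Fix $s\le1/3$ and put $w=p-p'$. Let $T$ send a function $q$ to the Hilbert–Schmidt operator $\Pi_sq\Pi_s$, where $q$ acts by multiplication. The definition of the defect gives
$$\|Tw\|_{\rm HS}\le2R\|\Pi_sw\|+E(p)+E(p').$$
The operator $T^*T$ has kernel $\Pi_s(x,y)^2$. By Proposition 3.1 it equals $c_ds^d\phi_d(A/s)+O(h)$, so in particular $\|T\|\le C$. It follows that
$$\phi_d(3/2)\|\Pi_{3s/2}w\|\le\|\phi_d(A/s)w\|\le C\|Tw\|_{\rm HS}+Ch\|w\|.$$
Apply this successively with $s=\frac18,\frac3{16},\frac9{32},\frac13$. ∎

The next result is in the spirit of Johnson's theory of approximately multiplicative functionals [15]. Here we have only a truncated algebra, and we need a linear bound that is uniform in $N$.

**Proposition 4.2.** *Fix $R,r>0$. If $p\in\mathcal F$ has $\|p\|\le R$ and $\|\Pi_{1/2}p\|\ge r$, then*
$$\min_{x\in\mathcal M}\|\Pi_{1/2}(p-e_x)\|\le C_{R,r}\,(E(p)+h).$$

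*Proof.* By Lemma 4.1 and (4.4), it suffices to bound $\theta=\min_x\|\Pi_{1/8}(p-e_x)\|$. If the bound fails, there is a sequence of manifolds in $\mathcal C$, cutoffs and vectors $p_n$ with
$$(E(p_n)+h_n)/\theta_n\to0.$$
The $\theta_n$ are bounded, so $E(p_n)\to0$ and $h_n\to0$. We pass to subsequences freely, and assume that $d$ is constant.

*Step 1: limits on $\mathbb R^d$.* In normal coordinates about any chosen base points, the metrics converge smoothly on compact sets to the Euclidean metric. By (4.2), every $L^2$-bounded sequence $q_n\in\mathcal F$ has a subsequence converging in $C^\infty_{\rm loc}$ to some $q\in L^2(\mathbb R^d)$. We write $q_n\to q$.

Put $B=\{|\xi|<1/8\}$. A *test function* is a real function $v$ with $\hat v\in C_c^\infty(B)$. Given such a $v$, transplant $\chi(h_n\,\cdot)v$ to the manifold by normal coordinates, with $\chi$ as in Section 3. Call the result $\tilde v_n$, and put $v_n=\Pi_{1/8}\tilde v_n$.

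If $\hat v$ is supported in $|\xi|\le s<1/8$, dominated convergence gives $\|\Delta^j\tilde v_n\|\to\|\Delta^jv\|\le s^{2j}\|v\|$. Hence $\limsup\|v_n-\tilde v_n\|\le(8s)^{2j}\|v\|$ for every $j$, and so $\|v_n-\tilde v_n\|\to0$. Thus $v_n\to v$, and no $L^2$ mass of $v_n$ escapes to infinity. Together with (4.2), this shows that for bounded sequences $q_n\to q$ and $u_n\to u$ in $\mathcal F$,
$$\langle q_n,v_n\rangle\to\langle q,v\rangle,\qquad\langle q_n,u_nv_n\rangle\to\langle q,uv\rangle.\tag{4.5}$$

Moreover, $\Pi_{1/8}q_n$ converges to the function with Fourier transform $1_B\hat q$. Indeed, any limit $q'$ obeys $\|\Delta^jq'\|\le C8^{-2j}$ for all $j$, so $\widehat{q'}$ is supported in $\bar B$. By (4.5), $q'$ and $q$ have the same pairings with test functions.

*Step 2: $\theta_n\to0$.* Lemma 4.1 with $p'=0$ shows that $b_n=\Pi_{1/8}p_n$ has norm at least $c$. By (4.3),
$$\|b_n\|^4-o(1)\le\langle p_n,b_n^2\rangle\le R^2\|b_n\|_\infty.$$
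Choose base points at which $|b_n|\ge c$, and let $p_n\to p$. By Step 1, $\hat p$ does not vanish almost everywhere on $B$.

By (4.3) and (4.5), $\langle p,uv\rangle=\langle p,u\rangle\langle p,v\rangle$ for all test functions $u,v$. Equivalently,
$$\hat p(\xi+\zeta)=\hat p(\xi)\hat p(\zeta)\quad\text{almost everywhere on }B\times B.$$
Applying $\partial_{\xi_j}-\partial_{\zeta_j}$ in the sense of distributions gives $\partial_j\hat p\otimes\hat p=\hat p\otimes\partial_j\hat p$. So each $\partial_j\hat p$ is a constant multiple of $\hat p$ on $B$. The functional equation and the reality of $p$ then force $\hat p(\xi)=e^{-ix_0\cdot\xi}$ on $B$, for some $x_0\in\mathbb R^d$.

Let $y_n$ be the point with coordinates $x_0$, and put $q_n=\Pi_{1/8}(p_n-e_{y_n})$. Step 1 gives $q_n\to0$. Take a test function with $v(x_0)=1$. Then $\langle p_n,v_n\rangle\to1$, while (4.3) and (4.5) give
$$\langle p_n,q_n\rangle\langle p_n,v_n\rangle=\langle p_n,q_nv_n\rangle+o(1)\to0.$$
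Therefore $\theta_n^2\le\|q_n\|^2=\langle p_n,q_n\rangle-q_n(y_n)\to0$.

*Step 3: linearisation.* Now take as base points the minimisers $x_n$ in the definition of $\theta_n$. Put
$$w_n=\theta_n^{-1}\Pi_{1/3}(p_n-e_{x_n}),\qquad q_n=\Pi_{1/8}w_n.$$
The $w_n$ are bounded by Lemma 4.1, and $\|q_n\|=1$. Differentiating $\|\Pi_{1/8}(p_n-e_x)\|^2$ at its minimum gives $\nabla q_n(x_n)=0$.

Let $u,v\in\mathcal F_{1/8}$ have bounded norm. Then $\langle p_n,u\rangle=u(x_n)+\theta_n\langle w_n,u\rangle$. Since $\frac18+\frac18<\frac13$, Lemma A.2 also gives
$$\langle p_n,uv\rangle=u(x_n)v(x_n)+\theta_n\langle w_n,uv\rangle+O(h_n).$$
Insert these expressions into (4.3) and divide by $\theta_n$. Using Step 2, we obtain, uniformly in $u$ and $v$,
$$\langle w_n,uv\rangle=u(x_n)\langle w_n,v\rangle+v(x_n)\langle w_n,u\rangle+o(1).\tag{4.6}$$

Let $w_n\to w$. On test functions, (4.6) becomes $\hat w(\xi+\zeta)=\hat w(\xi)+\hat w(\zeta)$ on $B\times B$. Differentiating as before gives $\hat w(\xi)=b\cdot\xi$ on $B$, for some $b\in\mathbb C^d$. The limit $q$ of the $q_n$ has $\hat q=1_B\,b\cdot\xi$, so $\nabla q(0)$ is a nonzero multiple of $b$. Since $\nabla q(0)=0$, we conclude that $q=0$.

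Finally, apply (4.6) to $q_n$ and $v_n$, where $v$ is a test function with $v(0)=1$. The left side tends to $0$ by (4.5). The right side tends to $1$, because $q_n(x_n)\to0$ and $\langle w_n,q_n\rangle=1$. This is a contradiction. ∎

### 4.2 The space of points

The projectors $\Pi_s$ are not among the data, so we replace them by a spectral projector of $D$.

**Definition 4.3.** Let $S=1_{[0,2/5]}(D)$. The *space of points* of $Q$ at tolerance $\epsilon$ is the compact set
$$
X=\Big\{p\in\mathbb R^N:\ \|p\|^2\le2c_d,\quad\|Sp\|^2\ge4^{-d}c_d,\quad\|S(p\otimes p-\bar Q[p])S\|_{\rm HS}\le\epsilon\Big\}.
$$

**Proposition 4.4.** *Suppose that $\epsilon\ge C_0\eta$, with $C_0$ large enough. Then $e_x\in X$ for every $x\in\mathcal M$, and every $p\in X$ satisfies $\min_x\|\Pi_{1/2}(p-e_x)\|\le C\epsilon$.*

*Proof.* Let $\alpha\in C_c^\infty(\mathbb R)$ equal $1$ on $[0,1/3]$ and vanish on $[2/5,\infty)$. On $\mathcal F$ we have
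$$(1-S)\Pi_{1/3}=(1-S)(\alpha(A)-\alpha(D))\Pi_{1/3}.$$
By (4.1), (A.2) and the same argument for the other side of $2/5$,
$$\|(1-S)\Pi_{1/3}\|+\|S(1-\Pi_{9/20})\|\le C\eta.$$
For $\|p\|^2\le2c_d$, this and (4.1) imply
$$
E(p)-C\eta\le\|S(p\otimes p-\bar Q[p])S\|_{\rm HS}\le E_{9/20}(p)+C\eta,
$$
$$
\|\Pi_{1/3}p\|-C\eta\le\|Sp\|\le\|\Pi_{1/2}p\|+C\eta .
$$
By (A.1), $\|e_x\|^2=c_d+O(h)$ and $\|\Pi_{1/3}e_x\|^2=3^{-d}c_d+O(h)$. With (4.4), this proves the first claim. The second follows from Proposition 4.2. ∎

## 5 Constructing the distance and the measure

In this section we turn inner products between points into geometry. Joining points with a large inner product was proposed in [4], and measuring distances along such a graph is familiar from manifold learning [16]. To reach the optimal rate, we calibrate the edge lengths against flat space.

Fix a nonzero even real function $\psi\in C_c^\infty((-\frac13,\frac13))$, and put
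$$G(|z|)=(2\pi)^{-d}\int\psi(|\xi|)^2e^{iz\cdot\xi}\,d\xi,\qquad\iota(x)=\psi(A)e_x .$$
Then $G(r)<G(0)$ for $r>0$, $G(r)\to0$ at infinity, and $\gamma=-G''(0)>0$. The map $\iota$ is a band-limited version of the heat kernel embedding [17].

**Lemma 5.1.** *The derivatives of $\iota$ of each order are uniformly bounded. For $x,y\in\mathcal M$ and tangent vectors $V$,*
$$\langle\iota(x),\iota(y)\rangle=G(\operatorname{dist}(x,y))+O(h^2),\tag{5.1}$$
$$\|d\iota(V)\|^2=\gamma(1+O(h))|V|^2,\qquad\|\iota(x)-\iota(y)\|\ge c\min\{\operatorname{dist}(x,y),1\}.\tag{5.2}$$

*Proof.* The derivative bounds are dual to (4.2).

For (5.1), return to the original metric and apply Lemma A.1 to $k(z)=\chi(z)\Lambda^dG(\Lambda|z|)$. The error is $O(\Lambda^{d-2})$. The factor $\chi$ changes $\Lambda^dG(\Lambda|z|)$, and hence its Fourier transform, by $O(\Lambda^{-\infty})$ in Schwartz space. By (A.1) this has a negligible effect on the kernel. Rescaling gives (5.1).

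Along a unit-speed geodesic $x(t)$, the function $\langle\iota(x(s)),\iota(x(t))\rangle-G(|s-t|)$ is $O(h^2)$ on $[-1,1]^2$ and bounded in $C^4$. By interpolation, its mixed second derivative at the origin is $O(h)$. This is the first part of (5.2). The second part follows from Taylor's formula at small distances and from (5.1) at all others. ∎

Choose a Borel map $\Phi\colon X\to\mathcal M$ such that $x=\Phi p$ attains the minimum in Proposition 4.4. Since $\iota$ is injective, $\Phi(e_x)=x$, so $\Phi$ is onto. By (4.1), (A.2) and (5.1),
$$\|\psi(D)p-\iota(\Phi p)\|\le C\epsilon,\qquad\langle\psi(D)p,\psi(D)p'\rangle=G(\operatorname{dist}(\Phi p,\Phi p'))+O(\epsilon).\tag{5.3}$$

### 5.1 The distance

Fix $r_1>0$, depending only on $d$ and $\psi$, such that $G'<0$ on $(0,5r_1]$ and $G(r)<G(5r_1)$ for $r>5r_1$.

**Definition 5.2.** Two points $p,p'\in X$ are *joined*, by an edge of length $\ell=\ell(p,p')$, if
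$$\langle\psi(D)p,\psi(D)p'\rangle=G(\ell)\quad\text{with }\ell\in[r_1,4r_1].$$
The distance $\operatorname{dist}_X$ is the shortest-path distance of this graph, divided by $\Lambda(Q)$.

*Proof of Theorem 2.2, part 2.* Write $L=\operatorname{dist}(\Phi p,\Phi p')$. For small $\epsilon$, (5.3) has two consequences:

* (a) If $p,p'$ are joined, then $r_1/2\le L\le5r_1$ and $|\ell-L|\le C\epsilon$.
* (b) If $3r_1/2\le L\le7r_1/2$, then $p,p'$ are joined.

By (a) and the triangle inequality, every path from $p$ to $p'$ has length at least $(1-C\epsilon)L$.

If $L\ge3r_1/2$, divide a minimising geodesic into $\lceil L/(3r_1)\rceil$ equal parts. Each has length in $[3r_1/2,3r_1]$. By (a) and (b), the vectors $e_x$ at the division points give a path of length at most $(1+C\epsilon)L$.

If $L<3r_1/2$, extend the geodesic beyond $\Phi p'$ by $3r_1/2$, to a point $x$. The extension is still minimising, because the rescaled injectivity radius is large. By (b), $e_x$ is joined to both $p$ and $p'$.

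In all cases the graph distance differs from $L$ by at most $C\epsilon L+8r_1$. Divide by $\Lambda(Q)=\Lambda(1+O(\eta))$, and use $L\le C\Lambda$ and $h\le C\epsilon$. ∎

### 5.2 The measure

Fix a nonnegative $\beta\in C_c^\infty((3r_1/2,7r_1/2))$ with $\int_{\mathbb R^d}\beta(|z|)\,dz=1$. Put $W(p,p')=\beta(\ell(p,p'))$ for joined points, and $W(p,p')=0$ otherwise.

**Definition 5.3.** For a finite positive Borel measure $\nu$ on $X\subset\mathbb R^N$, let
$$b(\nu)=\sup_{p\in X}\Big|\int W(p,p')\,d\nu(p')-1\Big|.$$
Take any $\nu$ with $b(\nu)\le\inf b+\epsilon$, and set $\mu_X=\Lambda(Q)^{-d}\nu$.

*Proof of Theorem 2.2, part 3.* By (a) and (b),
$$|W(p,p')-\beta(L)|\le C\epsilon\,1_{\{L\le5r_1\}}.\tag{5.4}$$
Normal coordinates give $\int_{\mathcal M}\beta(\operatorname{dist}(x,y))\,dy=1+O(h^2)$. So the image of the rescaled volume under $x\mapsto e_x$ has $b\le C\epsilon$, and hence $b(\nu)\le C\epsilon$.

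Let $m=\Phi_*\nu$. Choose $r_*,r_2>0$ such that $\beta\ge2c$ on $[r_*-r_2,r_*+r_2]$. Given $y$, take $x$ at distance $r_*$ from $y$. Then $W(e_x,p')\ge c$ whenever $\Phi p'$ lies in the ball of radius $r_2$ about $y$, so this ball has $m$-measure at most $C$. By covering, balls of radius $5r_1$ have $m$-measure at most $C$, and $m(\mathcal M)\le C\Lambda^d$.

Now (5.4) with $p=e_x$ yields
$$\int\beta(\operatorname{dist}(x,y))\,dm(y)=1+O(\epsilon)\qquad\text{for every }x.$$
Multiply by $f(x)$ and integrate over $x$. On the support of the kernel, $|f(x)-f(y)|\le Ch\operatorname{Lip}f$, where the Lipschitz constant refers to the original metric. Fubini's theorem gives
$$\Big|\int f\,dm-\int f\,d\mathrm{vol}_{\Lambda^2g}\Big|\le C\epsilon\Lambda^d(\|f\|_\infty+\operatorname{Lip}f).$$
Dividing by $\Lambda(Q)^d$ finishes the proof. ∎

### 5.3 Comparing two manifolds

*Proof of Theorem 2.3.* By Proposition 3.3, the manifolds have the same dimension and $\Lambda'=\Lambda(1+O(\eta))$. Take $\epsilon=C_0\eta$. Both manifolds give the same set $\psi(D)X$. By (5.3), the submanifolds $Y=\iota(\mathcal M)$ and $Y'=\iota'(\mathcal M')$ of $\mathbb R^N$ are therefore within Hausdorff distance $C\eta$ of each other.

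Lemma 5.1 and Taylor's formula show that
$$\operatorname{dist}(y_2-y_1,\,T_{y_1}Y)\le C\|y_2-y_1\|^2\qquad(y_1,y_2\in Y),\tag{5.5}$$
and likewise for $Y'$. By Federer's criterion [18, Theorem 4.18], (5.5) means that $Y$ has reach at least $c$. The nearest-point projection $\mathrm{pr}\colon Y'\to Y$ is thus defined and smooth. At $y'$, with $y=\mathrm{pr}(y')$, its derivative is the orthogonal projection onto $T_yY$ followed by $(1-\mathrm{II}_{y'-y})^{-1}$. Here $\mathrm{II}_{y'-y}$ is the shape operator in the normal direction $y'-y$, and it has norm $O(\eta)$.

Let $y'(t)$ be the image under $\iota'$ of a geodesic, with $y'(0)=y'$ and initial velocity a unit vector $V$. Then
$$\mathrm{pr}(y'(t))-y=tV+O(t^2+\eta).$$
Take $t=\sqrt\eta$ and apply (5.5). The component of $V$ normal to $T_yY$ is $O(\sqrt\eta)$. Its tangential component therefore has length $1-O(\eta)$, and
$$\|d\,\mathrm{pr}(V)\|=1+O(\eta).\tag{5.6}$$
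So $\mathrm{pr}$ is a local diffeomorphism. It is onto, since $Y'$ is compact and $Y$ is connected.

Suppose that $\mathrm{pr}(y_1')=\mathrm{pr}(y_2')=y$. The chord $w=y_2'-y_1'$ is normal to $T_yY$ and has length $O(\eta)$. By (5.5) for $Y'$, it lies within $C\eta\|w\|$ of $T_{y'_1}Y'$. Its component normal to $T_yY$ is thus at most $C\sqrt\eta\,\|w\|$, which forces $w=0$.

Hence $\sigma=\iota^{-1}\circ\mathrm{pr}\circ\iota'$ is a diffeomorphism. By (5.2) and (5.6), the metrics $\sigma^*(\Lambda^2g)$ and $\Lambda'^2g'$ agree up to factors $1+O(\eta)$. Since $\Lambda'/\Lambda=1+O(\eta)$, the theorem follows. ∎

## 6 Example: Berger spheres

In this section we show that the rate cannot be improved. We rescale the sphere along a Killing field without changing its eigenfunctions, a mechanism also used in [8]. The question here is how far one can go before the order of the eigenfunctions changes.

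*Proof of Theorem 2.4.* Let $d\ge3$ be odd, and let $g_1$ be the round metric on $S^d$, with unit Hopf field $H$. Let $g_t$ be obtained by multiplying lengths along $H$ by $t$. Its volume form is $t$ times the round one, and [19]
$$-\Delta_{g_t}=-\Delta_{g_1}-(t^{-2}-1)H^2.$$
This operator preserves the spherical harmonics of degree $k$. On them its eigenvalues have the form
$$k(k+d-1)+(t^{-2}-1)m^2,\qquad|m|\le k.$$

Let $L$ be the degree of the $N$th round eigenfunction, so that $L\asymp N^{1/d}$, and set $t^{-2}=1+1/L$. For $k\le L$, the eigenvalues of degree $k$ are at most $k(k+d-1)+k<(k+1)(k+d)$. They therefore precede all eigenvalues of higher degree. So the first $N$ eigenfunctions of $g_t$ are also an admissible choice for the first $N$ eigenfunctions of $g_1$. The metric $\tilde g_t=t^{-2/d}g_t$ has the same eigenfunctions and the round volume form. Hence $\tilde g_t$ and $g_1$ have the same tensor, and both belong to the class $\{\tilde g_\tau:\frac12\le\tau\le1\}$.

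A great circle orthogonal to $H$ is a geodesic of $g_t$ of length $2\pi$, because it is a horizontal lift of a geodesic under the Hopf submersion. For $t$ near $1$, the injectivity radius of $g_t$ exceeds $2\pi/3$. This follows from Klingenberg's estimate $\operatorname{inj}\ge\pi/\sqrt{K_{\max}}$ for simply connected, strictly quarter-pinched manifolds [20]. Three equally spaced points on the circle thus have mutual $\tilde g_t$-distances $\frac{2\pi}3t^{-1/d}$.

Every triangle on the round sphere has perimeter at most $2\pi$. Any correspondence between the two spaces therefore has distortion at least $\frac{2\pi}3(t^{-1/d}-1)$, and
$$d_{\rm GH}\big((S^d,\tilde g_t),(S^d,g_1)\big)\ge\frac\pi3\Big((1+1/L)^{1/(2d)}-1\Big)\ge cN^{-1/d}.\qquad∎$$

Any procedure that sees only the tensor must have error at least half this size on one of the two spheres.

The dependence on $\delta$ is optimal in every dimension. Indeed, $(1+\delta)P$ is a $\delta$-tensor of $(\mathcal M,g)$ and also the exact tensor of $(\mathcal M,(1+\delta)^{-4/d}g)$. The diameters of these two manifolds differ by at least $c\delta$.

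## 7 Implications for the canonical tensor model

For the CTM, the theorems give a gauge-invariant geometric interpretation of all tensors near the sharply truncated tensor of a manifold. No auxiliary operator has to be chosen to carry the metric. In three spatial dimensions, the resolution $N^{-1/3}$ is the best that any interpretation can guarantee over a class of manifolds.

The numerical examples of [1] suggested that a random perturbation can reduce the space of points to a finite set. Theorem 2.2 shows that, at large $N$, this does not affect the geometry once homomorphisms are allowed a tolerance comparable to the perturbation.

The results also support the use of persistent homology in [4]. By Latschev's theorem [21], the Vietoris–Rips complex at a sufficiently small fixed scale is homotopy equivalent to $\mathcal M$ for any metric space sufficiently Gromov–Hausdorff close to $\mathcal M$. This applies to $(X,\operatorname{dist}_X)$ when $\epsilon$ is small.

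## 8 Summary and future prospects

A finite triple-product tensor, known only up to rotation and a relative error $\delta$, determines a closed Riemannian manifold up to an error $O(N^{-1/d}+\delta)$. The Laplacian is obtained from a quadratic contraction of the tensor, and the points from the approximate homomorphism equation.

Several questions remain. The constant in Proposition 4.2 comes from a compactness argument and is not explicit, and we give no efficient algorithm for finding $X$. For exact tensors we have proved optimality only in odd dimensions $d\ge3$, so a faster rate may hold for surfaces. The two conjectures of [1] on rank decompositions are neither used nor settled here. Finally, it would be useful to know whether the CTM evolution keeps a tensor in the region covered by Theorem 2.2.

## Appendix A Spectral estimates

The standard estimates quoted here depend on finitely many derivatives of the metric at each order, and are uniform over a class. The local Weyl law [22] states that, uniformly in $x$,
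$$\sum_{\lambda_a\le\lambda}f_a(x)^2=c_d\lambda^d+O\big((1+\lambda)^{d-1}\big).\tag{A.1}$$
In particular, the sum over a unit interval near $\lambda$ is $O((1+\lambda)^{d-1})$.

For symmetric matrices $B,B'$ and $\alpha\in C_c^\infty(\mathbb R)$, Fourier inversion and the bound $\|e^{itB}-e^{itB'}\|\le|t|\,\|B-B'\|$ give
$$\|\alpha(B)-\alpha(B')\|\le C_\alpha\|B-B'\|,\tag{A.2}$$
with a constant independent of the size of the matrices.

**Lemma A.1.** *In the original metric, there is an $r_0>0$ below the injectivity radius with the following property. For every smooth radial function $k$ supported in $\{|z|<r_0\}\subset\mathbb R^d$, and $r=\operatorname{dist}(x,y)$,*
$$|\hat k(A)(x,y)-k(r)|\le C\Big(r^2|k(r)|+\int_r^\infty|k(s)|\,s\,ds\Big).$$
*For $d=1$ the left side vanishes.*

*Proof.* We use the Hadamard parametrix [23, Sections 17.4–17.5], [24]. Put $\mathcal L=-\frac1{2s}\frac d{ds}$. For a large fixed $J$ and $|t|<r_0$, the kernel of $\cos(tA)$ is supported in $r\le|t|$ and equals
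$$\sum_{j=0}^Ju_j(x,y)\,(2\pi)^{-d}\int e^{ir\xi_1}\big(\mathcal L^j\cos(t\,\cdot)\big)(|\xi|)\,d\xi+R(t,x,y).$$
Here the $u_j$ are smooth, $u_0=1+O(r^2)$, and $R$ is bounded and supported in $r\le|t|$. On a circle, the term $j=0$ with $u_0=1$ is exact.

We have $\hat k(A)=\int k(z)\cos(z_1A)\,dz$. Define $Ik(r)=\frac12\int_r^\infty k(s)s\,ds$. Since $\nabla Ik=-\frac12zk$, we get $\widehat{Ik}=\mathcal L\hat k$. The $j$th term of the parametrix therefore contributes $u_jI^jk(r)$.

The term $j=0$ is $k(r)+O(r^2|k(r)|)$. Each term with $j\ge1$ is bounded by $C\int_r^\infty|k(s)|s\,ds$. The remainder contributes at most $C\int_{|z|\ge r}|k|\,dz$, which obeys the same bound when $d\ge2$. ∎

The last lemma is a form of the known decay of triple products outside the range allowed by the triangle inequality [27].

**Lemma A.2.** *In the rescaled metric of Section 4, fix $s,t>0$ and $w$ with $s+t<w<1$. Let $\Pi'$ project onto a span of basis eigenfunctions containing $\mathcal F_w$. For $u\in\mathcal F_s$, $v\in\mathcal F_t$ and every $n$,*
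$$\|(1-\Pi')(uv)\|_{L^2}+\|(1-\Pi')(uv)\|_\infty\le C_nh^n\|u\|\|v\|.$$

*Proof.* Rescaling changes norms only by powers of $h$, so we work in the original metric, with $\|u\|=\|v\|=1$. Call a term negligible if it is $O(h^\infty)$ in every Sobolev norm. Choose $\tau>0$ with $(1+\tau)^3(s+t)<w$. Take finitely many charts in which $|\xi|_g$ and $|\xi|$ agree within a factor $1+\tau$, and subordinate smooth cutoffs with $\sum_j\chi_j^2=1$.

For $\alpha\in C_c^\infty(\mathbb R)$, the operator $\alpha(-h^2\Delta)$ is a semiclassical pseudodifferential operator with principal symbol $\alpha(|\xi|_g^2)$. Every further term of its symbol expansion is a combination of derivatives of $\alpha$ evaluated at $|\xi|_g^2$ [25, Theorem 14.9], [26, Proposition 2.1].

Take $\alpha=1$ on $[0,s^2]$, with support below $(1+\tau)^2s^2$. Since $u=\alpha(-h^2\Delta)u$, the Fourier transform of $\chi_ju$ is supported in $h|\xi|\le(1+\tau)^2s$, up to a negligible term. The same holds for $\chi_jv$, with $t$ in place of $s$. By convolution, the Fourier transform of $\chi_j^2uv$ is supported in $h|\xi|\le(1+\tau)^2(s+t)$, again up to a negligible term.

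Now take $\alpha'=1$ near $[0,(1+\tau)^6(s+t)^2]$, with support below $w^2$. The symbol of $1-\alpha'(-h^2\Delta)$ vanishes to all orders near the frequency region just found. Hence $(1-\alpha'(-h^2\Delta))(uv)$ is negligible. Finally,
$$1-\Pi'=(1-\Pi')(1-\alpha'(-h^2\Delta)),$$
and $1-\Pi'$ is a contraction in the Sobolev norms defined by $\Delta$. The Sobolev embedding theorem completes the proof. ∎

## References

[1] Obster D., Tensors and algebras: an algebraic spacetime interpretation for tensor models, *SIGMA* **19** (2023), 076, arXiv:2203.03633.

[2] Obster D., The tensor of the exact circle: reconstructing geometry, arXiv:2211.15344.

[3] Sasakura N., Canonical tensor models with local time, arXiv:1111.2790.

[4] Kawano T., Obster D., Sasakura N., Canonical tensor model through data analysis: dimensions, topologies, and geometries, arXiv:1805.04800.

[5] Connes A., A unitary invariant in Riemannian geometry, *Int. J. Geom. Methods Mod. Phys.* **5** (2008), 1215–1242.

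[6] Schaefer J., Triple products of eigenfunctions and spectral geometry, preprint, 2024.

[7] Schildkraut C., Speciel R., An inverse problem on eigenfunction triple products, arXiv:2609.16399.

[8] Greilhuber J., Speciel R., Inferring geometric structure from eigenfunction triple products, arXiv:2611.03619.

[9] Berry T., Giannakis D., Spectral exterior calculus, arXiv:1802.01209.

[10] Glaser L., Stern A.B., Reconstructing manifolds from truncated spectral triples, arXiv:1912.09227.

[11] Sasakura N., Emergent general relativity in the tensor models possessing Gaussian classical solutions, arXiv:0911.1170.

[12] Leimbach M., van Suijlekom W.D., Gromov–Hausdorff convergence of spectral truncations for tori, *Adv. Math.* **439** (2024), 109496.

[13] Ioos L., Kaminker V., Polterovich L., Shmoish D., Spectral aspects of the Berezin transform, arXiv:1811.03155.

[14] Lapointe H., Polterovich I., Safarov Yu., Average growth of the spectral function on a Riemannian manifold, arXiv:0803.4171.

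[15] Johnson B.E., Approximately multiplicative functionals, *J. London Math. Soc.* **34** (1986), 489–510.

[16] Tenenbaum J.B., de Silva V., Langford J.C., A global geometric framework for nonlinear dimensionality reduction, *Science* **290** (2000), 2319–2323.

[17] Bérard P., Besson G., Gallot S., Embedding Riemannian manifolds by their heat kernel, *Geom. Funct. Anal.* **4** (1994), 373–398.

[18] Federer H., Curvature measures, *Trans. Amer. Math. Soc.* **93** (1959), 418–491.

[19] Bérard-Bergery L., Bourguignon J.-P., Laplacians and Riemannian submersions with totally geodesic fibres, *Illinois J. Math.* **26** (1982), 181–200.

[20] Cheeger J., Ebin D.G., *Comparison theorems in Riemannian geometry*, North-Holland, 1975.

[21] Latschev J., Vietoris–Rips complexes of metric spaces near a closed Riemannian manifold, *Arch. Math.* **77** (2001), 522–528.

[22] Hörmander L., The spectral function of an elliptic operator, *Acta Math.* **121** (1968), 193–218.

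[23] Hörmander L., *The analysis of linear partial differential operators III*, Springer, 1985.

[24] Sogge C.D., *Hangzhou lectures on eigenfunctions of the Laplacian*, Princeton University Press, 2014.

[25] Zworski M., *Semiclassical analysis*, American Mathematical Society, 2012.

[26] Burq N., Gérard P., Tzvetkov N., Strichartz inequalities and the nonlinear Schrödinger equation on compact manifolds, *Amer. J. Math.* **126** (2004), 569–605.

[27] Wyman E.L., Triangles and triple products of Laplace eigenfunctions, arXiv:2103.03336.
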